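\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\half}{\tfrac12}
\newcommand{\cv}[1]{\mathcal{C}\bigl[#1\bigr]}

\begin{document}

\title{A second positivity condition for azimuthal asymmetries\\
in deep-inelastic leptoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The leading structure functions of polarized semi-inclusive
leptoproduction determine, through two one-dimensional integrals, those
for scattering by a scalar current. Positivity of the second process
gives new inequalities among the measured functions. Given
factorization, they hold at leading power to all orders in $\alpha_s$,
whether or not the quark distributions are positive. They imply a sharp
bound on the $\cos2\phi$ and $\sin2\phi$ terms, integrated with weight
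$1/P_{h\perp}^2$, by the cross section at $P_{h\perp}=0$. For positive
distributions of arbitrary shape we find one more inequality and prove
that the list is then complete at each transverse momentum.
\end{abstract}

\maketitle

Azimuthal asymmetries in semi-inclusive deep-inelastic scattering
(SIDIS) measure correlations between the spin and the transverse
momentum of quarks. Following the proposal of Collins~\cite{coll93},
Tangerman and Mulders~\cite{tang95} wrote the leading asymmetries for a
polarized target as convolutions of three transverse-spin distributions
with one fragmentation function, without assuming any shape for these
functions (see also Ref.~\cite{kotz95}). With T-odd distributions and a
polarized beam there are eight leading structure
functions~\cite{muld96,bacc07}, and their convolution form holds to all
orders in $\alpha_s$~\cite{fact}.

Two kinds of constraints on their size are known. The first is
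positivity of the photon--target cross section~\cite{dieh05,artr09}. It
is exact, but makes no use of the convolution form. The second consists
of the Soffer bound~\cite{soff95} and its extension to transverse
momentum dependent functions~\cite{bacc00}, since carried over to higher
spin~\cite{spin}. These bounds concern the unobserved factors in the
convolution, and renormalization need not preserve them~\cite{coll22}. A
recent global fit violates one of them in part of the kinematic
range~\cite{port26}. In this letter we show that the convolution form
itself imposes a second positivity condition on the observables,
Eq.~(\ref{new}), which does not follow from the first kind of constraint
and does not need the second. We then determine the {\em exact\/} range
that positive distributions allow at a given transverse momentum.

We consider $\ell+N\to\ell'+h+X$ for a spin-$\half$ target of mass $M$
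and an unpolarized hadron of mass $M_h$. The variables $x$, $z$ and $Q$
are held fixed, and $P=|\bm P_{h\perp}|$. Let $\bm k$ be the transverse
momentum of the quark in the target, and $z\bm p$ that of the hadron
relative to the fragmenting quark. Their azimuths, measured from
$\bm P_{h\perp}$, are $\alpha$ and $\beta$. The convolution is
\begin{equation}
\cv{\cdots}=x\sum_a\omega_a\int\md^2\bm k\,\md^2\bm p\;
\delta^2(\bm k+\bm p-\bm P_{h\perp}/z)\,(\cdots)^a ,
\end{equation}
with a sum over quarks and antiquarks. At tree level $\omega_a=e_a^2$. In
general $\omega_a>0$ includes the hard factor, which is common to all
eight structure functions, and the soft factor is absorbed in the
renormalized distribution and fragmentation functions. In the conventions
of Ref.~\cite{bacc07} we define
\begin{gather}
f_\pm=\half(f_1\pm g_{1L}),\qquad
w=\frac{k}{2M}(g_{1T}+\mi f_{1T}^\perp),\qquad
u=\frac{k}{2M}(\mi h_1^\perp-h_{1L}^\perp),\nonumber\\
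n=\frac{k^2}{2M^2}h_{1T}^\perp,\qquad D=D_1,\qquad
H=\frac{p}{M_h}H_1^\perp .
\label{tmds}
\end{gather}
We assume that these functions and $h_1$ are square integrable in the
transverse plane, which allows for the perturbative tails. Writing
$F_{UU}$ for $F_{UU,T}$, the leading-power results of Ref.~\cite{bacc07}
read
\begin{align}
F_\pm&\equiv\half(F_{UU}\pm F_{LL})=\cv{f_\pm D},\nonumber\\
F_c&\equiv\half\bigl(F_{LT}^{\cos(\phi-\phi_S)}
-\mi F_{UT,T}^{\sin(\phi-\phi_S)}\bigr)=\cv{wD\cos\alpha},\nonumber\\
F_1&\equiv F_{UT}^{\sin(\phi+\phi_S)}=\cv{h_1H\cos\beta},\label{sf}\\
F_2&\equiv\half\bigl(\mi F_{UU}^{\cos2\phi}-F_{UL}^{\sin2\phi}\bigr)
=\cv{uH\cos(\alpha+\beta)},\nonumber\\
F_3&\equiv F_{UT}^{\sin(3\phi-\phi_S)}=\cv{nH\cos(2\alpha+\beta)}.
\nonumber
\end{align}
The chiral-odd terms of Ref.~\cite{tang95} correspond to $F_1$, $F_3$ and
$\mathrm{Re}\,F_2$.

These expressions are the entries of one helicity matrix. Order the quark
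and target helicities as $(\lambda\Lambda)=(++),(+-),(-+),(--)$. Up to
phase and sign conventions, the distribution and fragmentation matrices
are those of Ref.~\cite{bacc00},
\begin{equation}
\Phi=\begin{pmatrix}
f_+&w\e^{-\mi\alpha}&-u\e^{\mi\alpha}&h_1\\
w^*\e^{\mi\alpha}&f_-&n\e^{2\mi\alpha}&u^*\e^{\mi\alpha}\\
-u^*\e^{-\mi\alpha}&n\e^{-2\mi\alpha}&f_-&-w^*\e^{-\mi\alpha}\\
h_1&u\e^{-\mi\alpha}&-w\e^{\mi\alpha}&f_+
\end{pmatrix},\qquad
\Delta=\begin{pmatrix}D&H\e^{\mi\beta}\\H\e^{-\mi\beta}&D\end{pmatrix}.
\label{mat}
\end{equation}
A transverse photon of definite helicity is absorbed by quarks of one
helicity, and leaves that helicity unchanged. The photon--target matrix
is therefore
\begin{equation}
W_{\lambda\Lambda,\lambda'\Lambda'}
=\cv{\Phi_{\lambda\Lambda,\lambda'\Lambda'}\,\Delta_{\lambda\lambda'}} .
\label{W}
\end{equation}
Sines drop out under $(\alpha,\beta)\to(-\alpha,-\beta)$, so $W$ is
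$\Phi$ at $\alpha=0$ with $(f_\pm,w,h_1,u,n)$ replaced by
$(F_\pm,F_c,F_1,F_2,F_3)$. Up to normalization and the phase of one
photon state, it is the transverse part of the matrix of
Ref.~\cite{dieh05}. In the basis $(1,0,0,\sigma)/\sqrt2$,
$(0,1,-\sigma,0)/\sqrt2$, with $\sigma=\pm1$, it splits into two blocks.
The known condition $W\ge0$ becomes
\begin{equation}
\begin{pmatrix}a_\sigma&c_\sigma\\c_\sigma^*&b_\sigma\end{pmatrix}\ge0,
\qquad a_\sigma=F_++\sigma F_1,\quad b_\sigma=F_--\sigma F_3,\quad
c_\sigma=F_c+\sigma F_2 .
\label{old}
\end{equation}

Now replace the fragmentation matrix by its mirror image,
$\beta\to-\beta$. This leaves $F_\pm$, $F_c$ and $F_1$ unchanged, and
turns $F_2$ and $F_3$ into
\begin{equation}
G_2=\cv{uH\cos(\alpha-\beta)},\qquad G_3=\cv{nH\cos(2\alpha-\beta)} .
\end{equation}
Neither function appears in the SIDIS cross section, but both are
determined by it. To see this, use polar coordinates $(r,\varphi)$ in the
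transverse plane, and let
$\partial=\half\e^{-\mi\varphi}(\partial_r-\mi\partial_\varphi/r)$, with
complex conjugate $\bar\partial$. For a smooth radial function $H$,
\begin{equation}
\partial(H\e^{\mi\varphi})=\half(H'+H/r)
=\bar\partial(H\e^{-\mi\varphi}).
\end{equation}
Convolve both sides with $u\e^{\mi\varphi}$ for $m=1$, or with
$n\e^{2\mi\varphi}$ for $m=2$. Derivatives commute with convolution, so
$\partial(\e^{\mi(m+1)\varphi}F)=\bar\partial(\e^{\mi(m-1)\varphi}G)$,
where $F=F_{m+1}$ and $G=G_{m+1}$. This says that
$F'+(m+1)F/P=G'-(m-1)G/P$, or
\begin{equation}
\Bigl[P^{1-m}(G-F)\Bigr]_{P_1}^{P_2}
=2m\int_{P_1}^{P_2}\frac{\md P}{P^{m}}\,F .
\label{ode}
\end{equation}
A convolution is bounded pointwise by the product of the $L^2$ norms of
its factors. By approximation, Eq.~(\ref{ode}) therefore extends from
smooth functions of compact support to all square integrable ones. The
same bound shows that the convolutions are continuous in
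$\bm P_{h\perp}$ and vanish at infinity. Letting $P_2\to\infty$ we obtain
\begin{equation}
G_2(P)=F_2(P)-2\int_P^\infty\frac{\md P'}{P'}\,F_2(P'),\qquad
G_3(P)=F_3(P)-4P\int_P^\infty\frac{\md P'}{P'^2}\,F_3(P').
\label{G}
\end{equation}
These relations are linear and flavor independent, so they hold for the
flavor sum.

The mirror functions belong to a different scattering process. Probe the
same target, and detect the same hadron, with the currents
\begin{equation}
J_\pm=\sum_a y_a\,\bar\psi_a\,\half(1\pm\gamma_5)\,\psi_a ,
\end{equation}
where the sum runs over the flavors treated as massless. Their hadronic
tensor is a Gram matrix,
\begin{equation}
W'_{\lambda\Lambda,\lambda'\Lambda'}\propto\sum_X
\langle hX|J_\lambda|N\Lambda\rangle^*\,
\langle hX|J_{\lambda'}|N\Lambda'\rangle ,
\end{equation}
with the momentum-conserving delta function understood. Hence $W'\ge0$
exactly. We take as input that $W'$ factorizes at leading power with the
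same functions as $W$. The factorization argument~\cite{fact} does not
depend on the Dirac matrix in the current, and its scalar version is used
for Higgs production and decay through quark
couplings~\cite{scalar,jobi26}.

The current $J_\lambda$ absorbs a quark of helicity $\lambda$ and creates
one of helicity $-\lambda$. It acts in the same way on antiquarks,
because it is even under charge conjugation. To all orders in $\alpha_s$,
chiral flavor symmetry forbids it to match onto other flavors, other
helicities or gluons, and parity makes the hard coefficients of $J_+$ and
$J_-$ equal. We choose $y_a$ so that the hard factor equals $\omega_a$.
After a constant rephasing of $J_-$,
\begin{equation}
W'_{\lambda\Lambda,\lambda'\Lambda'}
=\cv{\Phi_{\lambda\Lambda,\lambda'\Lambda'}\,
\Delta_{-\lambda,-\lambda'}} .
\label{Wp}
\end{equation}
By Eq.~(\ref{mat}), this is Eq.~(\ref{W}) with $\beta\to-\beta$. We have
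thus found our first result. {\em Up to the power corrections of the
factorization formulas, and to all orders in $\alpha_s$, the
electromagnetic structure functions satisfy}
\begin{equation}
\begin{pmatrix}a_\sigma&c'_\sigma\\c_\sigma^{\prime*}&b'_\sigma
\end{pmatrix}\ge0,\qquad
b'_\sigma=F_--\sigma G_3,\quad c'_\sigma=F_c+\sigma G_2,
\label{new}
\end{equation}
{\em for both signs $\sigma$, with $G_2$ and $G_3$ given by
Eq.~(\ref{G}).} We have not assumed that $\Phi$ or $\Delta$ is positive.
If both are, Eq.~(\ref{new}) also follows directly from the convolutions,
as shown below, without any reference to the scalar process.

Equation~(\ref{new}) has simple consequences. From $b'_\pm\ge0$, and from
the Cauchy--Schwarz inequality applied to $2G_2=c'_+-c'_-$, we get
\begin{equation}
|G_3|\le F_-,\qquad |G_2|\le R\equiv\sqrt{F_+F_-}.
\label{simple}
\end{equation}
Since $\e^{2\mi\varphi}F_2$ is continuous, $F_2(0)=0$. At $P=0$ the
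second inequality therefore reads
\begin{equation}
\left(\int_0^\infty\frac{\md P^2}{P^2}\,F_{UU}^{\cos2\phi}\right)^{\!2}
+\left(\int_0^\infty\frac{\md P^2}{P^2}\,F_{UL}^{\sin2\phi}\right)^{\!2}
\le F_{UU}(0)^2-F_{LL}(0)^2 .
\label{sum}
\end{equation}
Condition~(\ref{old}) gives no bound of this kind, because
$\int\md P^2F_{UU}/P^2$ diverges at the origin whenever $F_{UU}(0)>0$.
The bound is sharp. At $P=0$ one has $\alpha-\beta=\pi$, so that
$G_2(0)=-\cv{uH}$. Equality then holds for one flavor with $H=D$,
$|u|^2=f_+f_-$, and a common radial profile for $f_\pm$ and $u$. As an
illustration, take $F_{UU}=\e^{-P^2/s}$ and
$F_{UL}^{\sin2\phi}=\kappa\,(P^2/s')\,\e^{-P^2/s'}$, with $s'<s$ and all
other functions zero. The known condition is $|\kappa|\le\e\,(1-s'/s)$.
The new one is $|\kappa|\le1$, which is stronger for $s'/s<1-1/\e$.

The integrals in Eqs.~(\ref{G}) and (\ref{sum}) run over the
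leading-power expressions, which describe data only for $P\ll zQ$. The
large-$P$ region can be eliminated. Combining Eqs.~(\ref{ode}) and
(\ref{simple}), we find for any $0<P_1<P_2$
\begin{align}
\left|F_2(P_1)-F_2(P_2)-2\int_{P_1}^{P_2}\frac{\md P}{P}F_2\right|
&\le R(P_1)+R(P_2),\label{win}\\
\left|\frac{F_3(P_1)}{P_1}-\frac{F_3(P_2)}{P_2}
-4\int_{P_1}^{P_2}\frac{\md P}{P^2}F_3\right|
&\le\frac{F_-(P_1)}{P_1}+\frac{F_-(P_2)}{P_2}.
\end{align}
Only data between $P_1$ and $P_2$ enter. For example, on an interval
where $F_{UU}$ is constant, Eq.~(\ref{win}) and $|F_2|\le R\le F_{UU}/2$
limit the average of $F_{UL}^{\sin2\phi}/F_{UU}$ over $\ln P$ to at most
$2/\ln(P_2/P_1)$ in magnitude. Condition~(\ref{old}) allows the value one
on any interval.

We next ask whether anything has been missed. From here on we assume, as
in the parton model, that $\Phi\ge0$ and $\Delta\ge0$ for every flavor.
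At a given $P>0$ the functions $F_\pm$, $F_c$, $F_1$, $F_2$, $F_3$,
$G_2$, $G_3$ supply eleven real numbers. Our second result is their exact
range. {\em They satisfy Eqs.~(\ref{old}) and (\ref{new}) and, for both
signs $\sigma$,}
\begin{equation}
\bigl(a_\sigma b_\sigma-|c_\sigma|^2\bigr)
\bigl(a_\sigma b'_\sigma-|c'_\sigma|^2\bigr)
\ge\bigl(\mathrm{Im}\,c_\sigma^*c'_\sigma\bigr)^2 .
\label{third}
\end{equation}
{\em Conversely, any eleven numbers obeying these three conditions are a
limit of values produced by smooth positive $\Phi$ and $\Delta$ with six
flavors, such as $u,d,s$ and their antiquarks.} The third condition is
independent of the other two, as the point $F_\pm=F_2=1$, $G_2=\mi$, with
all other entries zero, shows.

To prove necessity, decompose the two blocks of $\Phi$, taken at
$\alpha=0$, into matrices of rank one. This writes $\Phi$ at each $k$ as
a sum of elementary terms
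\begin{equation}
f_+=|\xi|^2,\quad f_-=B^2,\quad w=\xi B,\quad
(h_1,u,n)=\eta\,(|\xi|^2,\xi B,-B^2),
\label{elem}
\end{equation}
with $\xi$ complex, $B$ real and $\eta=\pm1$. Likewise $\Delta$ is a
positive combination of terms with $D=1$ and $H=\pm1$. In the integrands
the sign $\eta H$ can be absorbed by shifting $\beta$ by $\pi$. With
$\theta=\beta/2$, an elementary term contributes
\begin{equation}
(a,b,b',c,c')_\sigma=2\,(|X|^2,\;Y^2,\;Y'^2,\;XY,\;XY')_\sigma ,
\label{gram}
\end{equation}
where
\begin{align}
(X,Y,Y')_+&=\bigl(\xi\cos\theta,\;B\cos(\theta+\alpha),\;
B\cos(\theta-\alpha)\bigr),\nonumber\\
(X,Y,Y')_-&=\bigl(\xi\sin\theta,\;B\sin(\theta+\alpha),\;
B\sin(\theta-\alpha)\bigr).
\label{amp}
\end{align}
Sum these terms with their positive weights, and let $t$ be the
corresponding sum of $2YY'$. For each $\sigma$,
\begin{equation}
\Gamma=\begin{pmatrix}a&c&c'\\c^*&b&t\\c'^*&t&b'\end{pmatrix}\ge0,
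\qquad t\ \text{real}.
\label{Gam}
\end{equation}
Its principal submatrices give Eqs.~(\ref{old}) and (\ref{new}). For
$a>0$, the Schur complement of $a$ shows that $\Gamma\ge0$ is equivalent
to these two conditions together with
$(ab-|c|^2)(ab'-|c'|^2)\ge|at-c^*c'|^2$. Since $t$ is real,
Eq.~(\ref{third}) follows. For $a=0$ one has $c=c'=0$ and it is trivial.

For the converse, take $t=\mathrm{Re}(c^*c')/a$, or $t=0$ if $a=0$. The
three conditions then give $\Gamma\ge0$, so $\Gamma/2$ is the Gram matrix
of three vectors $X^*,Y,Y'$ in $\mathbb C^3$. Because $t$ is real,
orthonormalizing $Y$ and $Y'$ first gives a basis in which both are real.
Thus Eq.~(\ref{gram}) holds with dot products. Place the vectors for
$\sigma=+$ and $\sigma=-$ in the first and last three coordinates of a
six-dimensional space, and define $U_j,V_j\in\mathbb R^6$ by
\begin{align}
U_1+\mi U_2&=X_+,&U_3&=\half(Y_++Y'_+),&U_4&=\half(Y_--Y'_-),\nonumber\\
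V_1+\mi V_2&=X_-,&V_3&=\half(Y_-+Y'_-),&V_4&=\half(Y'_+-Y_+).
\label{UV}
\end{align}
The matrix $U_i\cdot V_j$ is symmetric. Its entries vanish for $i,j\le3$,
and the remaining conditions are the identities $b'_+-b_+=b_--b'_-$ and
$c'_+-c_+=c_--c'_-$.

The pairs $(U_j,V_j)$ therefore span a subspace of
$\mathbb R^6\oplus\mathbb R^6$ on which the standard symplectic form
vanishes. Extend it to a six-dimensional subspace with this property, and
write an orthonormal basis of the latter as the columns of two real
$6\times6$ matrices $\mathsf U$ and $\mathsf V$. Then
$Z=\mathsf U+\mi\mathsf V$ is unitary, and the symmetric unitary matrix
$ZZ^T$ maps $U_j-\mi V_j$ to $U_j+\mi V_j$. Its real and imaginary parts
are commuting symmetric matrices, so it has a real orthonormal eigenbasis
with eigenvalues $\e^{2\mi\theta_r}$. In this basis
\begin{equation}
U_j^r=v_j^r\cos\theta_r,\qquad V_j^r=v_j^r\sin\theta_r,\qquad
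r=1,\dots,6,
\end{equation}
with real $v_j^r$. For each $r$ put $\xi=v_1+\mi v_2$, $B\cos\alpha=v_3$
and $B\sin\alpha=v_4$. Solving Eq.~(\ref{UV}) for $X_\pm$, $Y_\pm$ and
$Y'_\pm$ reproduces Eq.~(\ref{amp}) component by component. The given
numbers are thus a sum of six elementary contributions.

It remains to realize each contribution with one flavor. By continuity we
may assume $\sin\alpha\,\sin\beta\,\sin(\alpha-\beta)\neq0$. Then
$k_0\e^{\mi\alpha}+p_0\e^{\mi\beta}=P/z$ has a solution with real,
nonzero $k_0$ and $p_0$. A negative $k_0$ is removed by
$(\alpha,B)\to(\alpha+\pi,-B)$, and a negative $p_0$ by
$(\beta,H)\to(\beta+\pi,-H)$. Neither change affects the contribution.
Take $\Phi$ to be Eq.~(\ref{elem}), with $\eta=1$, times a narrow smooth
bump at $k=k_0$, and take $D=\pm H$ to be a narrow bump at $p=p_0$. The
circles $|\bm k|=k_0$ and $|\bm P_{h\perp}/z-\bm k|=p_0$ cross only at
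the angles $\pm(\alpha,\beta)$, where the weights are equal. Normalize
the convolution of the two bumps to one and let their widths tend to
zero. The eleven numbers converge to the required values, which completes
the proof.

Two special cases follow. Without T-odd distributions, the setting of
Ref.~\cite{tang95}, $c$ and $c'$ are real and Eq.~(\ref{third}) is
automatic. The construction then works with real $\xi$, so
Eqs.~(\ref{old}) and (\ref{new}) alone give the exact range. If instead
the Collins analyzing power is limited by $|H|\le\rho D$, we can apply
the result to $H/\rho$. The exact range is then given by the same three
conditions with $\sigma=\pm1/\rho$. The smallest $\rho$ that satisfies
them is the best lower bound on the maximal analyzing power that the
eleven numbers can supply.

Completeness here refers to one value of $P$ at a time. Imposing the
conditions at all $P$ does not characterize the functions, as a last
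sharp bound shows. For positive, integrable $\Phi$ and $\Delta$,
\begin{equation}
\left|\int\md^2\bm P_{h\perp}\,F_{UT}^{\sin(3\phi-\phi_S)}\right|
\le\frac{C}{2}\int\md^2\bm P_{h\perp}\,(F_{UU}-F_{LL}),
\qquad 0.85<C<0.87 .
\label{int}
\end{equation}
Indeed, $|n|\le f_-$ and $|H|\le D$. The best constant $C$ is therefore
the largest magnitude of the average of $\cos(2\alpha+\beta)$ over the
angle $\chi$ between $\bm k$ and $\bm p$, and narrow rings approach it.
Let $\tau\le1$ be the ratio of the smaller momentum to the larger.
Expanding $(1+\tau\e^{\mi\chi})^{3/2}(1+\tau\e^{-\mi\chi})^{-3/2}$ gives
the averages
\begin{equation}
\sum_{j\ge0}\binom{3/2}{j+1}\binom{-3/2}{j}\tau^{2j+1}\quad(p\le k),
\qquad
\sum_{j\ge0}\binom{3/2}{j+2}\binom{-3/2}{j}\tau^{2j+2}\quad(k\le p).
\end{equation}
At $\tau=1$ both equal $2/\pi$, the average of $\cos(\chi/2)$. The second
series has positive coefficients and never exceeds this value. The first,
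\begin{equation}
\tfrac32\tau-\tfrac9{16}\tau^3-\tfrac{15}{128}\tau^5
-\tfrac{105}{2048}\tau^7-\tfrac{945}{32768}\tau^9-\cdots,
\end{equation}
has only negative coefficients after the leading one. It is concave and
nonnegative, and $C$ is its maximum. At $\tau=4/5$ the displayed
polynomial has value $0.85898$ and slope $0.0424$, so its tangent gives
$C<0.87$. The omitted coefficients sum to $-0.1036$, so the omitted terms
amount to less than $0.0089$ at this point, and $C>0.85$.

The pointwise conditions do not imply Eq.~(\ref{int}). Take $F_3=1/P$ for
$\epsilon<P<1$ and zero elsewhere, $F_-=\max(|F_3|,|G_3|)$, and all other
functions zero. The conditions hold at every $P$. On the interval
$|G_3|=|2P-1/P|\le F_3$, and the region $P<\epsilon$ contributes only
$O(\epsilon)$ to the integral of $F_-$. The ratio of the integrals of
$F_3$ and $F_-$ thus tends to one, also if the steps are smoothed.

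Several ingredients have precedents. Altarelli, Forte and
Ridolfi~\cite{alta98} used an auxiliary Higgs-induced process to derive
positivity bounds on collinear distributions. Ioffe and
Khodjamirian~\cite{ioff95} used a scalar current to reach $h_1$, and the
Collins effect for a Yukawa coupling appears in Ref.~\cite{jobi26}. The
step from Eq.~(\ref{W}) to Eq.~(\ref{Wp}) is a partial transposition, as
in the Peres criterion~\cite{pere96}. In the representation of
Ref.~\cite{boer11}, $F$ and $G$ are Hankel transforms of two different
orders of the same function, and for $m=1$ their relation is that between
shear and convergence in gravitational lensing~\cite{kais95}. To our
knowledge, the constraints (\ref{new}), (\ref{sum}), (\ref{third}) and
(\ref{int}), and the exact range, have not been given before.

We have made no comparison with data. The measured asymmetries are small,
and at fixed-target energies the $\cos2\phi$ term has sizable power
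corrections. The immediate use of Eq.~(\ref{new}) is as a constraint on
fits. It restricts the size and the transverse momentum dependence of the
chiral-odd terms jointly, and it remains valid when the fitted
distributions violate the parton-model bounds.

\begin{thebibliography}{99}
\bibitem{coll93} J.C. Collins, Nucl. Phys. B {\bf 396}, 161 (1993).
\bibitem{tang95} R.D. Tangerman and P.J. Mulders, Phys. Lett. B
{\bf 352}, 129 (1995), hep-ph/9501202.
\bibitem{kotz95} A. Kotzinian, Nucl. Phys. B {\bf 441}, 234 (1995).
\bibitem{muld96} P.J. Mulders and R.D. Tangerman, Nucl. Phys. B
{\bf 461}, 197 (1996); D. Boer and P.J. Mulders, Phys. Rev. D {\bf 57},
5780 (1998).
\bibitem{bacc07} A. Bacchetta, M. Diehl, K. Goeke, A. Metz, P.J. Mulders
and M. Schlegel, JHEP {\bf 02}, 093 (2007), hep-ph/0611265. Their
$\bm p_T$ and $\bm k_T$ are our $\bm k$ and $-\bm p$.
\bibitem{fact} X. Ji, J.-P. Ma and F. Yuan, Phys. Rev. D {\bf 71}, 034005
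(2005); J.C. Collins, {\em Foundations of Perturbative QCD} (Cambridge
University Press, 2011).
\bibitem{dieh05} M. Diehl and S. Sapeta, Eur. Phys. J. C {\bf 41}, 515
(2005), hep-ph/0503023.
\bibitem{artr09} X. Artru, M. Elchikh, J.-M. Richard, J. Soffer and
O.V. Teryaev, Phys. Rep. {\bf 470}, 1 (2009).
\bibitem{soff95} J. Soffer, Phys. Rev. Lett. {\bf 74}, 1292 (1995).
\bibitem{bacc00} A. Bacchetta, M. Boglione, A. Henneman and P.J. Mulders,
Phys. Rev. Lett. {\bf 85}, 712 (2000), hep-ph/9912490.
\bibitem{spin} A. Bacchetta and P.J. Mulders, hep-ph/0104176; D. Fu,
Y. Dong, S. Kumano and J.-J. Xie, arXiv:2602.11587.
\bibitem{coll22} J. Collins, T.C. Rogers and N. Sato, Phys. Rev. D
{\bf 105}, 076010 (2022), arXiv:2111.01170.
\bibitem{port26} G. Portela and A. Vladimirov, arXiv:2607.01866,
Sec.~7.8.
\bibitem{scalar} A. Belyaev, P.M. Nadolsky and C.-P. Yuan, JHEP {\bf 04},
004 (2006); P. Cal, R. von Kuk, M.A. Lim and F.J. Tackmann,
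arXiv:2306.16458.
\bibitem{jobi26} B. Jobilal, Z.-B. Kang and D. Padilla, arXiv:2611.33057.
\bibitem{alta98} G. Altarelli, S. Forte and G. Ridolfi, Nucl. Phys. B
{\bf 534}, 277 (1998).
\bibitem{ioff95} B.L. Ioffe and A. Khodjamirian, Phys. Rev. D {\bf 51},
3373 (1995).
\bibitem{pere96} A. Peres, Phys. Rev. Lett. {\bf 77}, 1413 (1996).
\bibitem{boer11} D. Boer, L. Gamberg, B. Musch and A. Prokudin, JHEP
{\bf 10}, 021 (2011).
\bibitem{kais95} N. Kaiser, Astrophys. J. {\bf 439}, L1 (1995).
\end{thebibliography}

\end{document}
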